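\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hp}{\mathcal{H}^p}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{hyp}{Hypothesis (H)}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal growth in $H^p$ spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two conjectures of Bondarenko, Brevig, Saksman, and Seip on the Hardy spaces $\Hp$ of Dirichlet series. First, the primitive of order $1/p$ of the half-shifted Riemann zeta function acts boundedly on $\Hp$, $0<p\le2$, precisely when $p\le1$. Second, for $0<p<1$, the maximal order of the coefficients is already attained on the square-free integers. This follows from our main result, that the sharp bounds for Taylor coefficients in $H^p(\D)$ satisfy $C(k,p)\le C(1,p)^k$. We also show that the exponent governing the growth of the partial sum operator lies between $\log C(1,p)$ and $\frac12\log(1/p)$, and that the second number is the true value under a hypothesis on sums over primes.
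\end{abstract}
\maketitle

\section{Introduction}

The linear structure of the spaces $\Hp$ in the full range $0<p<\infty$ was studied in \cite{BBSS}. That paper treats three problems, concerning linear functionals, coefficients, and partial sums, and in each of them it leaves open an endpoint or a constant. We settle the first two problems and narrow the gap in the third.

Section~\ref{se:prel} lists the results that we quote. Section~\ref{se:zeta} deals with the functionals generated by fractional primitives of the zeta function. By \cite[Thm.~3.1]{BBSS}, the critical order is $1/p$ when $0<p\le2$, and it was conjectured there that the critical functional is bounded if and only if $p\le1$. The case $p=1$ was recently proved by Perfekt \cite{P}, and a version for $p=1$ with absolute values on the coefficients appears in \cite{EH}. We give a short proof of the whole conjecture.

Section~\ref{se:coeff} contains the main result. For $0<p<1$, let $\mathcal C(n,p)$ be the norm of the $n$th coefficient functional on $\Hp$, and let $C(k,p)$ be the norm of the $k$th Taylor coefficient functional on $H^p(\D)$. It was conjectured in \cite[Sec.~4]{BBSS} that
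\begin{equation}\label{eq:max}
\limsup_{n\to\infty}\frac{\log\mathcal C(n,p)}{\log n/\log\log n}=\log C(1,p).
\end{equation}
What is proved in \cite[Thm.~4.4]{BBSS} is that the left-hand side is positive and finite, along with estimates as $p\to0$ and $p\to1$. Brevig and Saksman \cite{BS} later computed $C(2,p)$ and $C(3,2/3)$, and to our knowledge no other values with $k\ge2$ are known. We obtain \eqref{eq:max} for every $0<p<1$ without computing any new value. The idea is to differentiate with respect to $p$, which turns the problem into one about the entropy of polynomials on the circle.

Section~\ref{se:partial} is about the partial sum operator $S_N$. The behavior of its norm on $\Hp$ is now known up to constant factors for $1\le p\le\infty$; see \cite{KQSS} for $1<p<\infty$, Chen and Fu \cite{CF} for $p=\infty$, and Andersson \cite{A} for $p=1$. For $0<p<1$, the best previous result that we know of is \cite[Thm.~5.3]{BBSS}. We double its lower bound, thereby finding the asymptotics of the exponent as $p\to0$, and we prove an explicit upper bound for all $p$. We can show that this upper bound is sharp only under an unproved hypothesis. All other results in the paper are unconditional.

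\subsection*{Notation}
The letter $q$ denotes a prime, and $\Omega(n)$ is the number of prime factors of $n$ counted with multiplicity. Integrals over tori are taken with respect to normalized Haar measure. We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $p$.

\section{Definitions and known results}\label{se:prel}

The Bohr lift $q^{-s}\mapsto z_q$ sends a Dirichlet polynomial $f$ to a polynomial $F$ on $\T^\infty$. We put $\|f\|_p=\|F\|_{L^p(\T^\infty)}$, define $\Hp$ by completion, and identify $f$ with $F$ when convenient. For real $X\ge1$, the operator $S_X$ retains the terms $a_nn^{-s}$ with $n\le X$.

Let $0<p<1$. By \cite[Sec.~4]{BBSS}, the function $n\mapsto\mathcal C(n,p)$ is multiplicative, $\mathcal C(q^k,p)=C(k,p)$, and
\begin{equation}\label{eq:C1}
C(1,p)=\sqrt{\frac2p}\Bigl(1-\frac p2\Bigr)^{1/p-1/2}.
\end{equation}
By \cite[Thms.~1 and 2]{BS},
\begin{equation}\label{eq:BS}
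C(2,p)=C(1,p)^2,\qquad C(3,2/3)^2=\frac{2(1103+33\sqrt{33})}{1153}.
\end{equation}
We will also need Weissler's inequality \cite{W} and Helson's weak form of the M.~Riesz theorem (see \cite[Lem.~5.1]{BBSS}):
\begin{equation}\label{eq:WH}
\|g(\sqrt p\,\cdot)\|_{H^1(\D)}\le\|g\|_{H^p(\D)},\qquad \|S_Nf\|_p\lesssim\|f\|_1,
\end{equation}
the latter uniformly in $N$. Finally, Kulikov \cite{K} proved that
\begin{equation}\label{eq:K}
\sum_{j\ge0}|g_j|^2\binom{j+\gamma-1}{j}^{-1}\le\|g\|_{H^{2/\gamma}(\D)}^2,\qquad \gamma\ge1,
\end{equation}
where $g(z)=\sum g_jz^j$.

\section{The critical primitive of the Riemann zeta function}\label{se:zeta}

For $\beta>0$ and $f(s)=\sum a_nn^{-s}$, consider
\begin{equation}\label{eq:L}
L_\beta(f):=a_1+\sum_{n\ge2}\frac{a_n}{\sqrt n(\log n)^\beta}
=a_1+\frac1{\Gamma(\beta)}\int_0^\infty\bigl(f(\tfrac12+\sigma)-a_1\bigr)\sigma^{\beta-1}\,d\sigma.
\end{equation}
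When $0<p\le2$, this functional is bounded on $\Hp$ for $\beta>1/p$ and unbounded for $\beta<1/p$ \cite[Thm.~3.1]{BBSS}.

\begin{theorem}\label{th:zeta}
Let $0<p\le2$. Then $L_{1/p}$ is bounded on $\Hp$ if and only if $p\le1$.
\end{theorem}

Perfekt's proof for $p=1$ localizes the reproducing kernels to sets with bounded overlap. We use instead that their moduli are almost orthogonal. Put
\[K_\sigma(z):=\prod_q(1-q^{-1/2-\sigma}z_q)^{-1},\qquad e_\sigma:=\sqrt\sigma\,|K_\sigma|,\qquad 0<\sigma\le1.\]

\begin{lemma}\label{le:gram}
If $2^{-j-1}\le\sigma_j\le2^{-j}$ for $j\ge0$, then $\|\sum c_je_{\sigma_j}\|_2^2\lesssim\sum|c_j|^2$. The same holds, with the same constant, if the products are restricted to $q\le Y$.
\end{lemma}

\begin{proof}
With $r=q^{-1/2-\sigma}$ and $r'=q^{-1/2-\tau}$, Parseval's identity gives
\[1\le\|(1-rz)^{-1/2}(1-r'z)^{-1/2}\|_2^2=1+\tfrac14(r+r')^2+O(q^{-2}).\]
Multiplying over $q$, we get
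\[\langle e_\sigma,e_\tau\rangle\lesssim\sqrt{\sigma\tau}\,\bigl(\zeta(1+2\sigma)\zeta(1+2\tau)\zeta(1+\sigma+\tau)^2\bigr)^{1/4}\lesssim\Bigl(\frac{\sigma\tau}{(\sigma+\tau)^2}\Bigr)^{1/4}.\]
The entries of the Gram matrix are thus $\lesssim2^{-|i-j|/4}$, and Schur's test applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zeta}]
Let $f$ be a Dirichlet polynomial, and restrict all products to $q\le Y$, where $Y$ exceeds the length of $f$. The Poisson kernel at $w=(q^{-1/2-\sigma})_{q\le Y}$ is $|K_\sigma|^2/K_\sigma(w)$. Since $|FK_\sigma^{-2/p}|^{p/2}$ is subharmonic in each variable, it follows that
\[|f(\tfrac12+\sigma)|^{p/2}\le\int|F|^{p/2}|K_\sigma|.\]
Hence $\sigma|f(\frac12+\sigma)|^p\le\langle|F|^{p/2},e_\sigma\rangle^2$. Let $M_j$ be the maximum of $|f(\frac12+\sigma)|$ on $[2^{-j-1},2^{-j}]$. The dual form of Lemma~\ref{le:gram} now yields
\[\sum_{j\ge0}2^{-j}M_j^p\lesssim\|f\|_p^p.\]
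If $p\le1$, then
\[\int_0^1|f(\tfrac12+\sigma)|\sigma^{1/p-1}d\sigma\lesssim\sum_j2^{-j/p}M_j\le\Bigl(\sum_j2^{-j}M_j^p\Bigr)^{1/p}\lesssim\|f\|_p.\]
The remaining terms in \eqref{eq:L} are also $\lesssim\|f\|_p$. Indeed, $|a_n|\lesssim n^{1/4}\|f\|_p$ by \cite[Thm.~4.4]{BBSS}, so $|f(\frac12+\sigma)-a_1|\lesssim2^{-\sigma}\|f\|_p$ for $\sigma\ge1$.

If $1<p\le2$, take $F=\sum_{j=1}^J2^{-j/p}K_{2^{-j}}^{2/p}$, again with $q\le Y$. Since $2/p\ge1$, we have $|F|^p\le(\sum_{j\le J}e_{2^{-j}})^2$, whence $\|f\|_p\lesssim J^{1/p}$. The coefficients of $f$ are nonnegative. By monotone convergence,
\[\lim_{Y\to\infty}L_{1/p}(f)\gtrsim\sum_{j=1}^J2^{-j/p}\int_0^{2^{-j}}\bigl(\zeta(1+2^{-j}+\sigma)^{2/p}-1\bigr)\sigma^{1/p-1}d\sigma\gtrsim J.\]
As $p>1$, the functional is unbounded.
\end{proof}

\section{Coefficient estimates}\label{se:coeff}

\begin{theorem}\label{th:main}
Let $0<p<1$. Then $C(k,p)<C(1,p)^k$ for every $k\ge3$. Consequently,
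\[\mathcal C(n,p)\le C(1,p)^{\Omega(n)},\]
with equality if and only if $n$ is cube-free, and \eqref{eq:max} holds.
\end{theorem}

\subsection{Reduction to an entropy problem}
For a polynomial $h(z)=\sum h_jz^j$ with $\|h\|_2=1$, put
\[\Ent(h):=\int_\T|h|^2\log|h|^2,\qquad D(h):=\sum_jj|h_j|^2.\]
For any other nonzero $h$, these symbols refer to $h/\|h\|_2$. If $g=Ih$ is a polynomial, with $I$ inner and $h$ outer, then $h$ is a polynomial of no larger degree and $I$ is a finite Blaschke product. Since $zI'/I\ge0$ on $\T$, we have
\begin{equation}\label{eq:outer}
\Ent(h)=\Ent(g),\qquad D(h)\le D(g).
\end{equation}

Write $\alpha=2/p$ and $E_k(\alpha):=\log C(k,2/\alpha)^2$ for $\alpha\ge2$, so that $E_k(2)=0$. By \eqref{eq:C1},
\[E_1'(\alpha)=\Phi(1/\alpha),\qquad\text{where}\quad\Phi(x):=2x+\log(1-x).\]
The function $\Phi$ is concave on $[0,1)$, increases on $[0,1/2]$, and vanishes at $0$. In particular, $E_1$ is concave, and $k\Phi(d/k)$ increases with $k$ for fixed $d$.

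\begin{lemma}\label{le:red}
The function $E_k$ is nondecreasing and Lipschitz with constant $\log(k+1)$. For almost every $\alpha>2$, there is a polynomial $h$ of degree at most $k$ such that
\[D(h)\le k/\alpha\qquad\text{and}\qquad E_k'(\alpha)\le\Ent(h).\]
\end{lemma}

\begin{proof}
We begin as in \cite[Sec.~2]{BS}. By normality, there is an $f$ of norm $1$ in $H^{2/\alpha}(\D)$ whose $k$th coefficient is $C:=C(k,2/\alpha)$. Write $f=Ih^\alpha=gu$, with $I$ inner, $h$ outer, $g=Ih$, and $u=h^{\alpha-1}$. By H\"older's inequality, $\|\psi u\|_{2/\alpha}\le\|\psi\|_2$ for all $\psi$ in $H^2(\D)$. Thus $g$ is extremal for the functional on $H^2(\D)$ that sends $\psi$ to the $k$th coefficient of $\psi u$. This functional must therefore be $\psi\mapsto C\langle\psi,g\rangle$. It follows that $g$ and $h$ are polynomials of degree at most $k$.

We now take the $k$th coefficient in the identity $zf'=(zg'+(\alpha-1)Izh')u$. This gives
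\[k=\langle zg',g\rangle+(\alpha-1)\langle Izh',Ih\rangle=D(g)+(\alpha-1)D(h)\ge\alpha D(h).\]
For $2\le\gamma<\alpha$, we use $f$ as a test function in $H^{2/\gamma}(\D)$ and find that
\[0\le E_k(\alpha)-E_k(\gamma)\le\gamma\log\int_\T|h|^{2\alpha/\gamma}.\]
The right-hand side is at most $(\alpha-\gamma)\log(k+1)$, because $|h|^2\le k+1$. After division by $\alpha-\gamma$, it tends to $\Ent(h)$ as $\gamma\nearrow\alpha$.
\end{proof}

\subsection{Polynomials of low degree}
All decimal numbers below come from evaluating the explicit expressions that are displayed.

\begin{lemma}\label{le:low}
Let $h$ be a nonzero polynomial of degree at most $k$.
\begin{enumerate}
\item[(a)] If $k\in\{1,2\}$ and $0\le\lambda\le1$, then $\Ent(h)\le\lambda D(h)+k\kappa(\lambda)$, where $\kappa(\lambda):=1-\lambda-\log(2-\lambda)$.
\item[(b)] If $k=3$, then $\Ent(h)\le0.86$.
\end{enumerate}
\end{lemma}

\begin{proof}
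By \eqref{eq:outer}, we may assume that $h=1+az+bz^2+cz^3$ has no zeros in $\D$. Put $M=\|h\|_2^2$. We have $\int|h|^2\log|h|^2=2\mre\langle h\log h,h\rangle$ and
\[h\log h=az+(b+a^2/2)z^2+(c+ab-a^3/6)z^3+\cdots.\]
Therefore
\begin{equation}\label{eq:exact}
\Ent(h)=2-\frac2M-\log M+\frac1M\mre\bigl(a^2\bar b+2ab\bar c-\tfrac13a^3\bar c\bigr).
\end{equation}

(a) Since $\kappa(\lambda)=\max_x(\Phi(x)-\lambda x)$, it suffices to show that $\Ent(h)\le k\Phi(D(h)/k)$. For $k=1$, there is equality by \eqref{eq:exact}. For $k=2$, put $u=|a|^2/2$, $v=|b|\le1$, and $Z=(1+u)^2$. Then $Z-M=u^2-v^2$, and \eqref{eq:exact} gives
\[M\bigl(2\Phi(D(h)/2)-\Ent(h)\bigr)\ge M\log(Z/M)-2v(u-v).\]
The right-hand side is nonnegative, because
\[M\log\frac ZM\ge Z-M-\frac{(Z-M)^2}Z\ge u^2-v^2-(u-v)^2=2v(u-v).\]

(b) The functional $w\mapsto\int w\log w$ is convex on the compact convex set of nonnegative trigonometric polynomials of degree at most $3$ and mean $1$. It thus attains its maximum at an extreme point $w$. Such a $w$ has six zeros on $\T$, counted with multiplicity. Otherwise $w=|P|^2w_1$ with $\deg P\le2$ and $w_1>0$, and $w\pm\varepsilon|P|^2(\cos\theta-c_0)$ would belong to the set for a suitable $c_0$ and small $\varepsilon$.

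We may therefore assume that $h$ has three zeros on $\T$. After a rotation, $c=1$ and $b=\bar a$. With $r=|a|\le3$, formula \eqref{eq:exact} gives
\[\Ent(h)\le V(r):=3-\log(2+2r^2)+\frac{r^3-6}{3(1+r^2)},\qquad V'(r)=\frac{r(r^3-6r^2+3r+6)}{3(1+r^2)^2}.\]
The cubic in the numerator has exactly one zero in $[0,3]$, and this zero lies in $[1.54,1.55]$. On that interval $|V'|<0.01$, and $V(1.55)=0.8593\ldots$.
\end{proof}

\subsection{Polynomials of arbitrary degree}
The two sides of \eqref{eq:K} agree at $\gamma=1$. Differentiating there, we get
\begin{equation}\label{eq:harm}
\Ent(h)\le\sum_jH_j|h_j|^2\qquad\text{if }\|h\|_2=1,
\end{equation}
where $H_j=1+\frac12+\dots+\frac1j$ and $H_0=0$. We need a second inequality of this kind. Its case $y=0$ is the logarithmic Sobolev inequality $\Ent(h)\le D(h)$ that underlies \cite{W}. Put
\[\Lambda(y):=\log\sum_{n\ge0}\frac{y^n}{(n!)^2},\qquad\theta_j(y):=j+\frac y{j+1}-\Lambda(y).\]

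\begin{lemma}\label{le:bessel}
For every nonzero polynomial $h$ and every $y\ge0$,
\[\|h\|_2^2\Ent(h)\le\sum_j\theta_j(y)|h_j|^2.\]
\end{lemma}

\begin{proof}
We use induction on the degree. For constants, the claim is that $\Lambda(y)\le y$, which is clear. For the induction step, let $t$ be real and put
\[f_t(z)=h(e^{t/2}z),\qquad g_t=f_t',\qquad N(t)=\|f_t\|_2^2,\qquad Q(t)=N(t)\Ent(f_t).\]
Then $\|g_t\|_2^2=N''(t)$. By Green's formula, in the form of the Hardy--Stein identity,
\[\frac{d^2}{dt^2}\int_\T|f_t|^2\log|f_t|^2=\int_\T|g_t|^2\bigl(2+\log|f_t|^2\bigr).\]
We subtract $(N\log N)''$ and use the nonnegativity of relative entropy. For any real $\lambda$, this gives
\begin{align*}
Q''&=N''+\int_\T|g_t|^2\log\frac{|f_t|^2}N-\frac{(N')^2}N\\
&\le N''+\|g_t\|_2^2\Ent(g_t)-2\lambda N'+\lambda^2N.
\end{align*}
The induction hypothesis, applied to $g_t$ with parameter $ye^t$, now shows that
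\[Q''\le\sum_j|h_j|^2e^{jt}\bigl(j^2\theta_{j-1}(ye^t)+(j-\lambda)^2\bigr),\]
where the first term in the bracket is absent when $j=0$.

The function $\ell(t)=\Lambda(ye^t)$ satisfies $\ell''+(\ell')^2=ye^t$, as is seen from the power series of $e^\ell$. We choose $\lambda=\ell'(t)$. Then
\begin{align*}
\Bigl(\frac d{dt}+j\Bigr)^2\theta_j(ye^t)&=j^3+(j+1)ye^t-j^2\ell-2j\ell'-\ell''\\
&=j^2\theta_{j-1}(ye^t)+(j-\lambda)^2.
\end{align*}
Thus $R(t):=\sum_j|h_j|^2e^{jt}\theta_j(ye^t)$ satisfies $R''\ge Q''$. The convex function $R-Q$ tends to $0$ as $t\to-\infty$, and so it is nonnegative. We conclude by setting $t=0$.
\end{proof}

\begin{lemma}\label{le:small}
Let $h$ be a nonzero polynomial with $D(h)\le d$. Then
\begin{enumerate}
\item[(a)] $\Ent(h)\le d-\frac9{50}d^2$ if $d\le1$;
\item[(b)] $\Ent(h)\le4\Phi(d/4)$ if $d\le7/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\|h\|_2=1$. A convex combination of Lemma~\ref{le:bessel} and \eqref{eq:harm} gives $\Ent(h)\le\sum\omega_j|h_j|^2$, where $\omega_j=(3\theta_j(y)+2yH_j)/(3+2y)$. We have
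\[(3+2y)(\omega_{j+1}-\omega_j)=3+\frac{(2j+1)y}{(j+1)(j+2)}\le3+\frac y2.\]
Hence
\begin{equation}\label{eq:line}
\Ent(h)\le(1-m)d+\frac{3(y-\Lambda(y))}{3+2y},\qquad m:=\frac{3y}{6+4y}.
\end{equation}

(a) Since $\Lambda(y)\ge2\log(1+y/2)\ge4y/(4+y)$, we have $y-\Lambda(y)\le y^2/(4+y)$. Taking $y=d$ in \eqref{eq:line}, we get
\[\Ent(h)\le d-\frac{3(2+d)}{2(3+2d)(4+d)}\,d^2.\]
The fraction is at least $9/50$ when $d\le1$.

(b) We first check that
\begin{equation}\label{eq:Lam}
y-\Lambda(y)\le\frac{y^2}{2(1+y)},\qquad0\le y\le4.
\end{equation}
For $y\le2$, this follows from the bound used in (a). For $1\le y\le4$, note that $\Lambda$ is concave, since $e^{\Lambda(y)}=J_0(2\sqrt{-y})$ is entire of order $1/2$ and has only negative zeros. The function $y-y^2/(2+2y)$ is also concave, so it lies below its tangent at $y=3$. This tangent takes the values $13/16<\Lambda(1)=0.823\ldots$ and $77/32<\Lambda(4)=2.424\ldots$ at the endpoints of $[1,4]$. It therefore lies below $\Lambda$, and \eqref{eq:Lam} follows.

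Differentiation shows that $m-\log(1+m)\ge3m^2/(6+4m)$ for $m\ge0$. By \eqref{eq:Lam}, we obtain
\[\frac{3(y-\Lambda(y))}{3+2y}\le\frac{3y^2}{2(3+2y)(1+y)}=\frac{12m^2}{6+4m}\le4\bigl(m-\log(1+m)\bigr).\]
As $y$ runs through $[0,4]$, the number $m$ runs through $[0,6/11]$. We may thus take $m=d/(4-d)\le7/13$ in \eqref{eq:line}, and then $(1-m)d+4(m-\log(1+m))=4\Phi(d/4)$.
\end{proof}

\begin{lemma}\label{le:large}
Let $k\ge4$, and let $h$ be a nonzero polynomial of degree at most $k$ with $D(h)\le d\le k/2$. Then $\Ent(h)\le k\Phi(d/k)$, and the inequality is strict if $d\ge7/5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:small}(b), we may assume that $d\ge7/5$. We normalize so that $\|h\|_2=1$.

Suppose first that $k\ge6$. Let $\widetilde H$ be the piecewise linear interpolant of $j\mapsto H_j$. It is concave and increasing, so $\Ent(h)\le\widetilde H(d)$ by \eqref{eq:harm}. At $d=\frac75,2,3$, it equals $\frac65,\frac32,\frac{11}6$, while $6\Phi(d/6)$ equals $1.205\ldots$, $1.567\ldots$, $1.841\ldots$. By concavity, $\widetilde H(d)<6\Phi(d/6)\le k\Phi(d/k)$ on $[\frac75,3]$. For $d\ge3$, we have
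\[\widetilde H(d)\le\tfrac{11}{18}d<2\Phi(\tfrac12)d\le k\Phi(d/k).\]

Suppose next that $k=4$ or $k=5$. Write $h(z)=A(z^2)+zB(z^2)$, where $\deg A\le2$ and $\deg B\le k-3$. Put $\pi_0=\|A\|_2^2$ and $\pi_1=\|B\|_2^2$, and let $\eta(x)=-x\log x-(1-x)\log(1-x)$. We use Hirschman's entropy inequality on the group of order two, which is the derivative of Clarkson's inequality at exponent $2$. It states that
\[\frac12\sum_\pm|X\pm Y|^2\log|X\pm Y|^2\le W\log W+W\eta(|X|^2/W),\qquad W=|X|^2+|Y|^2.\]
Take $X=A(z^2)$ and $Y=zB(z^2)$, and integrate over $\T$. Since $x\log x$ is convex and $\eta$ is concave, we get
\[\Ent(h)\le\pi_0\Ent(A)+\pi_1\Ent(B)+\eta(\pi_0),\]
where a term with $\pi_i=0$ is omitted. Moreover, $D(h)=2\pi_0D(A)+\pi_1(2D(B)+1)$. We apply Lemma~\ref{le:low}(a) with slope $2\lambda$ to $A$ and $B$, and then maximize over $\pi_0$. The result is
\[\Ent(h)\le\lambda d+\log\bigl(e^{2\kappa(2\lambda)}+e^{(k-3)\kappa(2\lambda)-\lambda}\bigr),\qquad0\le\lambda\le\tfrac12.\]

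For $k=5$, the choice $\lambda=0.3$ gives $\Ent(h)\le0.3d+0.682$. This line lies below the concave function $5\Phi(d/5)$ on $[1.4,2.5]$, because $5\Phi(0.28)=1.157\ldots$ and $5\Phi(0.5)=1.534\ldots$.

For $k=4$, the choices $\lambda=0.3$ and $\lambda=0$ give $\Ent(h)\le0.3d+0.655$ and $\Ent(h)\le1.166$. Since $4\Phi(0.35)=1.0768\ldots$ and $4\Phi(0.425)=1.186\ldots$, the first bound suffices on $[1.4,1.7]$ and the second on $[1.7,2]$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
We must show that $E_k(\alpha)<kE_1(\alpha)$ for $k\ge3$ and $\alpha>2$. If $k\ge4$, then Lemmas~\ref{le:red} and~\ref{le:large} give $E_k'\le kE_1'$ almost everywhere, with strict inequality on $(2,20/7)$. It remains only to integrate.

Let $k=3$. For $2<\alpha\le3$, Lemma~\ref{le:low}(b) and the concavity of $E_1$ give
\[E_3(\alpha)\le0.86(\alpha-2)<3E_1(3)(\alpha-2)\le3E_1(\alpha),\]
because $3E_1(3)=3\log(4/3)=0.8630\ldots$. At $\alpha=3$, we know more from \eqref{eq:BS}: we have $E_3(3)=0.8074\ldots$, so that $3E_1(3)-E_3(3)>0.05$. For $\alpha>3$, put $d=3/\alpha$. The power series of $\Phi$ and the value $3\Phi(1/3)=0.7836\ldots$ show that $3\Phi(d/3)\ge d-d^2/6-d^3/20$ on $[0,1]$. By Lemma~\ref{le:small}(a),
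\[E_3'(\alpha)-3E_1'(\alpha)\le d^2\Bigl(\frac d{20}-\frac1{75}\Bigr)\]
almost everywhere. The integral of the left-hand side over any interval $[3,\alpha_0]$ is therefore at most
\[3\int_{4/15}^1\Bigl(\frac x{20}-\frac1{75}\Bigr)dx=\frac{121}{3000}<0.05.\]
This settles the case $k=3$.

The assertion about $\mathcal C(n,p)$ follows from multiplicativity and \eqref{eq:BS}. To prove \eqref{eq:max}, put $y=\log n/(\log\log n)^3$. The integer $n$ has at most $\log n/\log y$ prime factors exceeding $y$, counted with multiplicity. For the other primes, we use the bound $C(k,p)\le(k+1)^{1/p-1}$, which is contained in Lemma~\ref{le:red}. Thus
\[\log\mathcal C(n,p)\le\frac{\log n}{\log y}\log C(1,p)+O(y\log\log n).\]
This is the upper bound in \eqref{eq:max}. The lower bound is attained along the products of the first $k$ primes. \qed

\section{Growth of the partial sum operator}\label{se:partial}

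Fix $0<p<1$, and define
\[\gamma_N(p):=\frac{\log\|S_N\|_{\Hp\to\Hp}}{\log N/\log\log N}.\]
The proof of \cite[Thm.~5.3]{BBSS} gives $\liminf\gamma_N(p)\ge\frac12\log C(1,p)$. It also gives $\limsup\gamma_N(p)\le\frac12\log\lceil2/p\rceil$, together with a bound $O(1-p)$ as $p\to1$. The last part of our theorem depends on the following unproved statement.

\begin{hyp}
For each $\varepsilon>0$, we have $\sum_{q\le y}q^{it}=o(\pi(y))$ as $y\to\infty$, uniformly for $y\le t\le\exp(y^{1-\varepsilon})$.
\end{hyp}

This is what one expects if the numbers $q^{it}$ behave like independent random variables. The standard estimates under the Riemann hypothesis give it only for $\varepsilon>1/2$.

\begin{theorem}\label{th:SN}
For $0<p<1$,
\[\log C(1,p)\le\liminf_{N\to\infty}\gamma_N(p)\le\limsup_{N\to\infty}\gamma_N(p)\le\frac12\log\frac1p.\]
If \textup{(H)} holds, then $\lim_{N\to\infty}\gamma_N(p)=\frac12\log\frac1p$.
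\end{theorem}

By \eqref{eq:C1}, the two unconditional bounds differ by less than $\frac12(1-\log2)<0.154$ for every $p$. We divide the proof into three parts. The first follows the plan of \cite{BBSS}, but replaces Bernstein's inequality by a reflection that loses nothing.

\begin{proof}[Proof of the upper bound]
If $P$ is a polynomial of degree at most $d$ and $0<r<1$, then
\begin{equation}\label{eq:refl}
\|P\|_p\le r^{-d}\|P(r\,\cdot)\|_p,
\end{equation}
because the integral means of $z^dP(1/z)$ increase with the radius.

Put $y=\log N/(\log\log N)^3$ and $\rho=1-1/\log N$. Let $\Delta$ be the operator that replaces $z_q$ by $\rho z_q$ for $q\le y$ and by $\sqrt p\,z_q$ for $q>y$. It commutes with $S_N$. The total degree of $S_Nf$ is at most $\log N/\log2$ in the first group of variables and at most $\log N/\log y$ in the second. We apply \eqref{eq:refl} on one-dimensional slices, once for each group, and then the second inequality in \eqref{eq:WH}:
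\[\|S_Nf\|_p\lesssim p^{-\frac{\log N}{2\log y}}\|S_N\Delta f\|_p\lesssim p^{-\frac{\log N}{2\log y}}\|\Delta f\|_1.\]
In one variable, dilation by $\sqrt p$ is a contraction from $H^p$ to $H^1$, by \eqref{eq:WH}. Dilation by $\rho$ has norm at most $(1-\rho^2)^{-1/p}$, by the usual pointwise estimate. Minkowski's inequality lets us apply these bounds one variable at a time. Hence $\|\Delta f\|_1\le(\log N)^{y/p}\|f\|_p$, and the claim follows since $y\log\log N=o(\log N/\log\log N)$.
\end{proof}

Both lower bounds rest on an observation from \cite{BBSS}. For a positive integer $x$, we have $S_N(x^{-s}f)=x^{-s}S_{N/x}f$, and so
\begin{equation}\label{eq:shift}
\|S_{N/x}f\|_p\le\|S_N\|\,\|f\|_p.
\end{equation}
In \cite{BBSS}, this is used to isolate a coefficient of index about $\sqrt N$. A random choice of primes lets us reach $N^{1-\varepsilon}$.

\begin{proof}[Proof of the unconditional lower bound]
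Fix $0<\varepsilon<1/4$, and put
\[y=(\log N)^{1+\varepsilon},\qquad k=\Bigl\lfloor\frac{(1-2\varepsilon)\log N}{\log y}\Bigr\rfloor,\qquad l=\Bigl\lfloor\frac{\varepsilon\log N}{\log y}\Bigr\rfloor.\]
Choose distinct primes $q_1,\dots,q_k$ uniformly at random among the $n$ primes in $(y/2,y]$, and set $M=q_1\cdots q_k\le N^{1-2\varepsilon}$. We claim that, with positive probability, no integer $M'=\prod q_i^{\nu_i}\ne M$ satisfies
\begin{equation}\label{eq:near}
|\log(M'/M)|\le2N^{-2\varepsilon}.
\end{equation}

For large $N$, condition \eqref{eq:near} forces $\sum\nu_i\le2k$, which leaves at most $8^k$ vectors $\nu$. Fix one of them. Logarithms of distinct integers, one of which is at most $N^\varepsilon$, differ by at least $N^{-\varepsilon}/2$. The denominator of $M'/M$ is the product of the $q_i$ with $\nu_i=0$. If there are at most $l$ such indices, then this product is at most $N^\varepsilon$, and \eqref{eq:near} fails. Otherwise, we select $l$ of these indices and condition on all the other primes. The product of the selected primes is at most $N^\varepsilon$, so \eqref{eq:near} holds for at most one of its values. The conditional probability is therefore at most
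\[l!\,(n-k)^{-l}\le(\log N)^{-\varepsilon l/2}=o(8^{-k}),\]
and the claim follows.

Fix such primes, and let $f(s)=\prod_i\varphi(q_i^{-s})$, where $\varphi$ is a normalized extremal function for $C(1,p)$. Then $\|f\|_p=1$ and $|a_M|=C(1,p)^k$. With $x=\lfloor N/M\rfloor$, the interval $(N/(x+1),N/x]$ contains $M$, and each of its points satisfies \eqref{eq:near}. Hence $S_{N/x}f-S_{N/(x+1)}f=a_MM^{-s}$. By \eqref{eq:shift}, we get $2\|S_N\|^p\ge C(1,p)^{pk}$. We let first $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

In the last part, we test on a high power of a sum over primes. Such functions were used by Defant and P\'erez \cite{DP} to compare the norms of Dirichlet polynomials.

\begin{proof}[Proof of the lower bound under \textup{(H)}]
Fix $0<\varepsilon,\delta<1/4$, and put
\[m=\Bigl\lfloor\frac{\log N}{(1+3\varepsilon)\log\log N}\Bigr\rfloor,\qquad y=m^{1+\varepsilon},\qquad G(z)=\frac1{\sqrt{\pi(y)}}\sum_{q\le y}z_q.\]
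Let $F=G^m$ and $B=(m/2e)^{m/2}$. Since $\int|G|^{2l}\le l!$ for all integers $l\ge1$, we have
\begin{equation}\label{eq:mom}
\|F\|_1\le Be^{o(m)},\qquad\|F\|_p\le p^{m/2}Be^{o(m)}.
\end{equation}

Write $z^{(t)}=(q^{it}z_q)_q$ and $F^*=\max_X|S_XF|$. We bound $F^*$ by a smoothed Perron formula. For an integer $X\le N$, take the even trapezoidal function that equals $1$ on $[0,\log X]$ and vanishes beyond $\log(X+1)$. Its Fourier transform is $\lesssim\min(\log N,|t|^{-1},Nt^{-2})$, uniformly in $X$. Integrating $F(z^{(t)})$ against this transform produces $S_XF(z)$. Hence
\begin{equation}\label{eq:star}
\|F^*\|_1\lesssim(\log N)\|F\|_1\le Be^{o(m)}.
\end{equation}

For $1\le j\le e^{m/2}$, let $A_j$ be the set where $\mre G(z^{(jy)})\ge\sqrt{m/2}$. Since $m=o(\pi(y))$, the moderate deviation principle \cite[Thm.~3.7.1]{DZ} shows that $A_j$ has measure $e^{-m/2+o(m)}$. For $i\ne j$, hypothesis (H) gives $G(z^{(iy)})+G(z^{(jy)})=\sum c_qz_q$ with $\sum|c_q|^2\le2+o(1)$. The set where $\mre\sum c_qz_q\ge v$ has measure at most $\exp(-v^2/\sum|c_q|^2)$ for $v>0$. Thus $A_i\cap A_j$ has measure at most $e^{-m+o(m)}$. By the Cauchy--Schwarz inequality, $\bigcup A_j$ has measure at least $e^{-o(m)}$.

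In view of \eqref{eq:star}, there is then a set $A$ of measure at least $e^{-o(m)}$ with the following property. For $z$ in $A$, we have $F^*(z)\le Be^{\delta m}$, and $|F(z^{(t)})|\ge Be^{m/2}$ for some $0<t\le ye^{m/2}$. With $U=m\log y$, termwise integration gives
\[F(z^{(t)})=e^{itU}F(z)-it\int_0^US_{e^u}F(z)e^{itu}\,du.\]
For $z$ in $A$, it follows that
\[Be^{m/2}\le Be^{\delta m}+ye^{m/2}(Be^{\delta m})^{1-p}\int_0^U|S_{e^u}F(z)|^p\,du.\]
Integrating over $A$, we obtain
\begin{equation}\label{eq:avg}
\int_0^U\|S_{e^u}F\|_p^p\,du\ge B^pe^{-\delta m-o(m)}.
\end{equation}

Put $x=\lfloor Ne^{-u}\rfloor$. Then $S_{e^u}F=S_{N/x}F$, unless $u$ is within $2y^m/N$ of the logarithm of an integer occurring in $F$. There are at most $(2ey/m)^m$ such integers. The exceptional $u$ therefore have measure at most
\[4(2ey^2/m)^m/N=e^{-(\varepsilon+o(1))m\log m}.\]
By \eqref{eq:star}, their contribution to \eqref{eq:avg} is negligible. So $\|S_{N/x}F\|_p\ge Be^{-\delta m/p-o(m)}$ for some positive integer $x$. Now \eqref{eq:shift} and \eqref{eq:mom} give
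\[\|S_N\|\ge p^{-m/2}e^{-\delta m/p-o(m)}.\]
We finish by letting $N\to\infty$ and then $\varepsilon,\delta\to0$.
\end{proof}

Theorem~\ref{th:main} shows that the unconditional lower bound in Theorem~\ref{th:SN} is the most that can be obtained by isolating a single coefficient. Under (H), the partial sums grow at a strictly larger exponential rate than the coefficients. We have not been able to prove this unconditionally for any $p$, nor to show without (H) that $\gamma_N(p)$ converges.

\begin{thebibliography}{99}

\bibitem{A} V.~Andersson, \emph{On the asymptotic growth of the norm of the partial sum operator on $\mathcal H^1$}, arXiv:2610.23666.

\bibitem{BBSS} A.~Bondarenko, O.~F. Brevig, E.~Saksman, and K.~Seip, \emph{Linear space properties of $H^p$ spaces of Dirichlet series}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6677--6702.

\bibitem{BS} O.~F. Brevig and E.~Saksman, \emph{Coefficient estimates for $H^p$ spaces with $0<p<1$}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1905.09547.

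\bibitem{CF} Y.~Chen and X.~Fu, \emph{A note on the partial sum of bounded Dirichlet series}, arXiv:2608.17989.

\bibitem{DP} A.~Defant and A.~P\'erez, \emph{Optimal comparison of the $p$-norms of Dirichlet polynomials}, Israel J. Math. \textbf{221} (2017), 837--852.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{EH} \emph{Endpoint Hardy inequalities on the infinite torus}, preprint, arXiv:2612.09005.

\bibitem{KQSS} S.~Konyagin, H.~Queff\'elec, E.~Saksman, and K.~Seip, \emph{Riesz projection and bounded mean oscillation for Dirichlet series}, Studia Math. \textbf{262} (2022), 121--149.

\bibitem{K} A.~Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{P} K.-M. Perfekt, \emph{A Fej\'er--Riesz inequality for Dirichlet series}, arXiv:2609.03855.

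\bibitem{W} F.~B. Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. \textbf{37} (1980), 218--234.

\end{thebibliography}

\end{document}
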